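\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Cluster growth and minority decay in A + B $\rightarrow$ inert
for particles with a drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one dimensional reaction A + B $\rightarrow$ 0 in which all
particles hop to the right at the same rate and like particles exclude each
other. For random initial data with equal concentrations, where the density
decays like $t^{-1/3}$, we prove that the number of single-species clusters
per site is of exact order $t^{-2/3}$. The mean cluster length therefore
grows like $t^{2/3}$, which rules out the law $t^{7/12}$ favored by large
simulations. We also treat concentrations that differ by $\Delta$. Up to
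constant factors, the minority density is then
$t^{-1/3}e^{-\Theta(\Delta^3t)}$ and the cluster density is
$t^{-2/3}e^{-\Theta(\Delta^3t)}$, uniformly in $\Delta$ and $t$.
\end{abstract}

In low dimension the reaction A + B $\rightarrow$ 0 is controlled by the
fluctuations of its initial state. Once the particles in an interval of
length $L$ have had time to meet, only the excess of one species is left,
and this is of order $L^{1/2}$~\cite{TW}. For diffusing particles
$L\sim t^{1/2}$, and the density decays like $t^{-1/4}$. Bramson and
Lebowitz~\cite{BL} proved this for independent random walks. They also
showed that with unequal concentrations the minority species decays like
$e^{-\Theta(\sqrt t)}$. An upper bound on the density for symmetric motion
with exclusion is due to Belitsky~\cite{Bel}.

A common drift combined with exclusion changes the exponent.
Janowsky~\cite{J1} found $t^{-1/3}$ decay in simulations, and accounted for
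it by taking $L\sim t^{2/3}$. Ispolatov, Krapivsky and Redner~\cite{IKR}
obtained the same decay heuristically from the inviscid Burgers equation.
Park and Thompson~\cite{PT} have recently found it in a model with nonlinear
hopping rates and no exclusion.

There has been no such agreement on whether $t^{2/3}$ is the scale on which
the species separate. The argument of~\cite{IKR} predicts that the mean
length $\langle L\rangle$ of a cluster of like particles grows like
$t^{2/3}$. Janowsky~\cite{J2} found $t^{7/12}$, both numerically and by a
scaling argument. Shafrir and ben-Avraham~\cite{SbA} simulated up to
$2^{27}$ sites to decide the matter, and concluded in favor of $7/12$. The
decay of the density does not settle this question, since clusters too small
to affect the density could still make up most of the clusters. We prove
that they do not, and we determine the decay for unequal concentrations as
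well.

The model is that of~\cite{J1}, on the infinite lattice. Each site of
$\mathbb Z$ has an independent Poisson clock of rate one. When the clock at
$x$ rings, a particle at $x$ moves to $x+1$ if that site is empty, is blocked
if it holds a like particle, and annihilates with an unlike one. Initially
the sites are independent, and each holds an A with probability $p$ and a B
with probability $q\le p$. Put $\Delta=p-q$. A \emph{cluster} is a maximal
sequence of successive like particles, empty sites being ignored. Let
$\rho(t)$ be the number of B particles per site and $n(t)$ the number of B
clusters per site. There are equally many A clusters.

\begin{theorem}
For every $q_0>0$ there are constants $0<c<C<\infty$ such that, whenever
$q_0\le q\le p\le1-q$ and $t\ge1$,
\begin{align}
c\,t^{-2/3}e^{-C\Delta^3t}&\le n(t)\le C\,t^{-2/3}e^{-c\Delta^3t},
\label{main-n}\\
c\,t^{-1/3}e^{-C\Delta^3t}&\le \rho(t)\le C\,t^{-1/3}e^{-c\Delta^3t}.
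\label{main-rho}
\end{align}
\end{theorem}

The case $\Delta=0$ of (\ref{main-rho}) is the decay law of~\cite{J1,IKR}.
Our main contributions are (\ref{main-n}) and the dependence on $\Delta$.

In~\cite{J2,IKR} the length of a cluster is the distance between the two
unlike particles enclosing it. These intervals cover each bond once or twice,
so $1/(2n)\le\langle L\rangle\le1/n$. For equal concentrations we obtain
\begin{equation}
c\,t^{2/3}\le\langle L\rangle\le C\,t^{2/3}.
\end{equation}
The mean number of particles in a cluster, $\rho/n$, is of order $t^{1/3}$.
An interval of $\ell$ sites contains both species with probability at most
$2\ell n(t)\le C\ell t^{-2/3}$. For unequal concentrations the power laws
last until $t\sim\Delta^{-3}$, and the subsequent decay is exponential, in
contrast with the stretched exponential of~\cite{BL}.

The main task is the upper bound on $n(t)$. A cluster boundary at which many
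particles have been annihilated has used up part of a limited supply, so such
boundaries are few. A boundary at which few have been annihilated moves
almost freely, and almost no net charge crosses its trajectory. We show that
this requires a coincidence in the initial data on each of several length
scales, and that these coincidences are too rare to matter.

Throughout, $\omega=\Delta^3t$. The constants $c,C$ depend at most on $q_0$
and may change from line to line. We take $t$ larger than a constant;
bounded $t$ is trivial for the upper bounds and is treated separately for the
lower bounds.

\medskip

We begin with some exact properties of the dynamics. Almost surely there are
arbitrarily distant sites, on both sides, whose clocks are silent up to time
$t$. They cut the system into finite pieces, so we may argue one ring at a
time. Let $\eta_u(x)=1,-1,0$ for an A, a B or a vacancy at time $u$. As in
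ballistic annihilation~\cite{BF}, it is useful to introduce a height
function, with $h_u(x)-h_u(x-1)=\eta_u(x)$ and $h_0(0)=0$. Checking the
possible states of $x$ and $x+1$ shows that a ring at $x$ acts by
\begin{equation}
h(x)\ \longmapsto\ \operatorname{median}\{h(x-1),\ h(x+1)-1,\ h(x+1)+1\}.
\label{median}
\end{equation}
We label each particle by its initial site $z$, and write $X_u(z)$ for its
position. Living particles keep their order, and also their heights:
\begin{equation}
h_u(X_u(z))=h_0(z).
\label{level}
\end{equation}
By translation invariance, a density can be computed by counting either
positions or labels.

A \emph{path} is a trajectory $\gamma$ that moves by the following rules.
When it is at $x$, it must step to $x+1$ if the clock at $x$ rings, and it
may step to $x-1$ if the clock at $x-1$ rings. A \emph{$j$-path} makes at
most $j$ of these back steps, and a \emph{free} path makes none. Free paths
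do not cross. No path or particle overtakes the free path from its own
starting point.

The first construction below is the backwards path of the one-species
exclusion process~\cite{F,BBF}. The third is modeled on the variational
coupling of~\cite{Sep}.

\begin{lemma}\label{paths}
Let $s<u$.

(i) If $z$ is alive at time $u$, there is a path on $[s,u]$, the
\emph{chain} of $z$, from $X_s(z')$ to $X_u(z)$ for some particle $z'\ge z$.
If it makes exactly $j$ back steps, then $h_0(z')=h_0(z)+j\eta_0(z)$, and at
least $j$ particles with labels in $(z,z']$ are alive at time $s$. No
particle unlike $z$ with label in $(z,z']$ is alive at time $u$.

(ii) If $\gamma$ is a $j$-path, at most $j$ particles are at sites
$\le\gamma(s)$ at time $s$ and at sites $>\gamma(u)$ at time $u$.

(iii) Let $h,h'$ be height functions, with any normalization, that evolve
with the same clocks. If $\gamma$ is a $j$-path and $h'_s-h_s\ge\delta$ on
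$[\gamma(s),\infty)$, then $h'_u-h_u\ge\delta-2j$ on $[\gamma(u),\infty)$.
\end{lemma}

\begin{proof}
(i) Follow $z$ backward in time. Whenever the particle being followed was
blocked, transfer to the particle that blocked it. Read forward, this is a
path with one back step for each transfer. A blocker is a like particle on
the next site. Its label is larger, its height differs by $\eta_0(z)$, and
all particles with labels in between are already dead.

(ii) When a particle jumps from the site of $\gamma$, so does $\gamma$. The
number in question can therefore increase only at a back step, and then by at
most one.

(iii) The rule (\ref{median}) is monotone and commutes with adding a
constant. Rings to the right of $\gamma$ thus preserve a lower bound for
$h'-h$ on $[\gamma,\infty)$. A ring at $\gamma$ removes the updated site from
this half line. A back step adds one site, and the values of $h'-h$ at
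neighboring sites differ by at most 2.
\end{proof}

We need only one estimate on the clocks. Fix $t$ and $\lambda\ge\log^2t$. Let
$\theta=2^{-1/\nu}$, where $\nu$ is an absolute integer chosen in
Lemma~\ref{mass}. Let $\TT$ consist of $0$ and those times $\theta^it$,
$i=0,1,\dots$, that are at least 1.

\begin{lemma}\label{clocks}
There are absolute constants $0<\alpha<1<\beta$, independent of $\nu$, and an
event $G$ determined by the clocks, with $\PP(G^c)\le Ce^{-c\lambda}$, on
which the following holds. Let $s,u\in\TT$, $T=u-s\ge\lambda$, $j\ge\lambda$
and $|y|\le(t+j)^3$. Every $j$-path on $[s,u]$ from $y$ satisfies
\begin{equation}
|\gamma(u)-y-T|\le\beta\sqrt{jT}.
\label{all}
\end{equation}
If $j\le T$, at least one of them satisfies
\begin{equation}
\gamma(u)\le y+T-\alpha\sqrt{jT}.
\label{some}
\end{equation}
\end{lemma}

\begin{proof}
By adjusting $\alpha$ and $\beta$ we may restrict to integer $j$. For fixed
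$s,u,y,j$ we show that the failure probability is at most
$C\exp(-c\min\{j,\sqrt{jT}\})\le C\exp(-c\sqrt{j\lambda})$. Summing over
$s,u,y,j$ then gives the lemma.

The upper bound in (\ref{all}) holds because the displacement of the free
path is Poisson with mean $T$. For the lower bound, suppose first that
$j\ge T$. A path can reach $y-k$ only if the clocks at $y-1,\dots,y-k$ ring
in that order. The largest such $k$ is Poisson with mean $T$, so it is at
most $2\sqrt{jT}$ with the required probability. This suffices, as
$T\le\sqrt{jT}$.

For $j<T$ we use Kesten's form of Burke's theorem~\cite[Ch.~VIII, \S4]{Lig}.
In the one-species process with independent geometric spacings of mean $1/f$
on both sides of a tagged particle, that particle moves as a Poisson process
of rate $1-f$. Start this process at time $s$ with the given clocks, a
particle at $y$, and $f=\sqrt{j/T}$. By Lemma~\ref{paths}(ii), no $j$-path
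from $y$ ends to the left of the $j$th particle behind $y$. Except with
probability $Ce^{-cj}$, this particle starts within $2j/f=2\sqrt{jT}$ of $y$
and advances by at least $T-2\sqrt{jT}$. This proves (\ref{all}).

For (\ref{some}), put $\tau=T/j\ge1$, and run two like particles from $y-1$
and $y$ for a time $\tau$. The front one is free, and their distance is a
symmetric random walk reflected at 1. With probability $(1-e^{-1})/2$ the
first of their clocks to ring is the rear one, and it rings within time
$1/2$. In that case use the chain of the rear particle, which is a 1-path
from $y$. Otherwise use the free path. The resulting displacement $D$ has
$\EE D\le\tau-c\sqrt\tau$, and $(D-\tau)/\sqrt\tau$ has exponential moments
bounded uniformly in $\tau\ge1$. Concatenate $j$ such pieces. They are
independent and $j\sqrt\tau=\sqrt{jT}$, so Chernoff's bound gives
(\ref{some}) except with probability $e^{-cj}$.
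\end{proof}

Next we describe the initial data. Call a site $z$ \emph{$(H,u)$-regular} if
\begin{equation}
|h_0(y)-h_0(z)|\le H\left(1+|y-z|/R\right)\quad\text{for all }y,
\qquad R=\sqrt{Hu}.
\end{equation}
This property persists if $H$ is increased or $u$ is decreased. By the
triangle inequality, it implies for $\kappa\ge1$ that
\begin{equation}
\text{every site within $\kappa R$ of $z$ is $(4\kappa H,u)$-regular.}
\label{spread}
\end{equation}
For any independent $\eta_0(x)\in[-1,1]$ and any $a,\phi>0$, Hoeffding's
lemma and the maximal inequality for exponential supermartingales give
\begin{equation}
\PP\bigl(|h_0(y)-\EE h_0(y)|>a+\phi|y|/2\ \text{for some }y\bigr)
\le4e^{-\phi a}.
\label{hoeff}
\end{equation}
In particular,
\begin{equation}
\PP\bigl(z\text{ is not $(H,u)$-regular}\bigr)\le4e^{-\sqrt{H^3/u}}
\quad\text{if }\ \sup_x|\EE\eta_0(x)|\le\tfrac12\sqrt{H/u}.
\label{regprob}
\end{equation}

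The next four lemmas are deterministic. The clocks are fixed in $G$, the
times $s,u$ belong to $\TT$, and the initial configuration is arbitrary.
Sites named in the hypotheses are taken to have modulus at most $(t+H)^2$,
with $m$ in place of $H$ in Lemma~\ref{front}. Each $j$-path estimated in the
proofs has $j\ge H$ and starts within $Ctj$ of such a site, so it is in the
range of Lemma~\ref{clocks}.

\begin{lemma}\label{lag}
Let $H,u\ge\lambda$, let $z$ be $(H,u)$-regular, and let $\gamma$ be the free
path from $z$ at time 0. Then $|h_u(\gamma(u))-h_0(z)|\le C_1H$. If there is
a particle $z$ alive at time $u$, then $|X_u(z)-z-u|\le C_1R$.
\end{lemma}

\begin{proof}
Let $w\ge z$ be a particle alive at some time $v\le u$. Continue its chain on
$[0,v]$ freely until time $u$, and suppose that this path ends at a site
$\le\gamma(u)$. If it starts at $z+d$, then $w\le z+d$, and by
Lemma~\ref{paths}(i) it has at most $2H(1+d/R)$ back steps. By (\ref{all}) its
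endpoint is at least
\[
z+d+u-\beta R\sqrt{2+2d/R}
\]
and at most $z+u+\beta R$. Hence $d\le CR$, the endpoint is within $CR$ of
$z+u$, and $|h_0(w)-h_0(z)|\le CH$.

The choice $w=z$, $v=u$ gives the second assertion. For the first, note that
the height along $\gamma$ changes only when $\gamma$ steps onto a site that
was occupied just before the ring. It then becomes $h_0(w)$, where $w>z$ is
the occupant. Apply the preceding paragraph to the last such $w$, if there is
one, with $v$ just before that ring.
\end{proof}

A cluster boundary that consumes few particles moves at nearly unit speed and
leaves a dilute region behind it. This is a microscopic form of the
rarefaction in~\cite{IKR}. Put $\Lambda=((\beta+2)/\alpha)^2>4$.

\begin{lemma}\label{front}
Let $T=u-s$, $\lambda\le m\le T/\Lambda$ and $r=\sqrt{mT}$. Let $z<z^+$ be
unlike particles alive at time $u$. Suppose that at most $m$ particles with
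labels in $(z,z^+)$ are alive at time $s$. Then
$X_u(z)\ge X_s(z)+T-\beta r$, and at time $u$ there are at most $\Lambda m$
particles in the interval
\[
\bigl(X_s(z)+T-(\beta+2)r,\ X_u(z)\bigr].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{paths}(i), the chain of $z$ has $z'<z^+$ and is an $m$-path. It
starts at a site $\ge X_s(z)$, so (\ref{all}) gives the first assertion. The
particles in the stated interval were at sites $\le X_s(z)$ at time $s$.
Apply Lemma~\ref{paths}(ii) to the $\Lambda m$-path from $X_s(z)$ supplied by
(\ref{some}).
\end{proof}

For an interval $I$ of $|I|$ sites, let $S_u(I)$ be the number of particles
with labels in $I$ that are alive at time $u$.

\begin{lemma}\label{mass}
If $H\ge\lambda$, $u>0$, and every site of $I$ is $(H,u)$-regular, then
\[
S_u(I)\le C_2\Psi(u),\qquad\text{where }\ \Psi(u)=|I|\sqrt{H/u}+H.
\]
\end{lemma}

\begin{proof}
We use induction on $u\in\TT$. Put $s=\theta u$ and $T=u-s$. If
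$H>T/\Lambda$, the bound follows from $S_u(I)\le|I|$. Otherwise $s\in\TT$.
Divide the survivors at time $u$ into successive groups of $2M$, where
$M=\lceil\Lambda H\rceil$, with fewer than $2M$ left over. We claim that each
group $z_1<\dots<z_{2M}$ has at least one of three properties:
\begin{enumerate}
\item[(a)] $z_{2M}-z_1>R$;
\item[(b)] more than $H$ particles with labels in $(z_1,z_{2M})$ die during
$(s,u]$;
\item[(c)] $X_u(z_{2M})-X_u(z_1)\ge\sqrt{HT}$.
\end{enumerate}
Suppose that (a) and (b) fail. If the last $M$ particles were alike, their
heights would span $M-1>2H$, contrary to (\ref{level}) and regularity. So
$z_i$ and $z_{i+1}$ are unlike for some $i>M$, and Lemma~\ref{front} applies
to them with $m=H$. Since $i>\Lambda H$, the particle $z_1$ lies to the left
of the interval in that lemma. This gives (c).

At most $|I|/R$ groups satisfy (a), and at most $(S_s(I)-S_u(I))/H$ satisfy
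(b). By Lemma~\ref{lag}, at most $(|I|+2C_1R)/\sqrt{HT}$ satisfy (c). As
$2M\le3\Lambda H$, we get
\[
S_u(I)\le3\Lambda\bigl(S_s(I)-S_u(I)\bigr)+C_\theta\Psi(u).
\]
The induction hypothesis gives $S_s(I)\le C_2\theta^{-1/2}\Psi(u)$. Choose
$\nu$ so that $3\Lambda\theta^{-1/2}<3\Lambda+1$. The induction then closes
for large $C_2$.
\end{proof}

This bound also limits how far the influence of the initial data can travel.

\begin{lemma}\label{cone}
Let $\lambda\le H\le u$, and let $y\ge0$ be $(H,u)$-regular. Let $h'$ be the
height function obtained by deleting all initial particles to the right of
$y$. Then $h_u(x)=h'_u(x)$ for all $x\le y+u-C_3R$.
\end{lemma}

\begin{proof}
Run the two systems together, and call the particles with labels $>y$
\emph{marked}. Every other particle has a copy in each system. Both copies
become marked when the clock at their site $x$ rings while $x+1$ holds a
marked particle in either system. By induction over the rings, unmarked
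particles evolve identically in the two systems, and each living unmarked
particle has a smaller position and a smaller label than every living marked
one. To the left of all marked particles $h-h'$ is therefore constant. The
constant is zero, because the heights at silent sites do not change. It
remains to bound $X_u(z)$ from below for a marked particle $z$ in either
system.

Trace $z$ backward as in Lemma~\ref{paths}(i). In addition, at the moment when
the particle being followed became marked, transfer to the marked particle
responsible. Each transfer is to a marked particle with a larger label, and
accounts for at most one back step. We obtain a path that starts at time 0
from a site $z'>y$. Put
\[
\kappa=\max\{1,\ (z'-y)/R,\ (y-z)/R\},\qquad I=[y-\kappa R,\ y+\kappa R].
\]
All labels visited lie in $I$. The number of back steps after a time
$v\in\TT$, $0<v\le u$, is at most the sum of $S_v(I)$ over the two systems.
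The site $y$ is regular for both, so by (\ref{spread}) and Lemma~\ref{mass}
this sum is at most $C\kappa^{3/2}H\sqrt{u/v}$.

Split $[0,u]$ at the times $u/2,u/4,\dots$, stopping when the first piece has
length in $[\lambda,2\lambda)$. By (\ref{all}), on a piece $[v,2v]$ the path
falls behind unit speed by at most $C\kappa^{3/4}R(v/u)^{1/4}$. On the first
piece it has at most $3\kappa R$ back steps, and falls behind by at most
$C\sqrt{\kappa R\lambda}\le C\sqrt\kappa R$. Summing over the pieces,
\begin{equation}
X_u(z)\ge z'+u-C\kappa^{3/4}R.
\label{marked}
\end{equation}
If $\kappa R=y-z$, compare this with $X_u(z)\le z+u+\beta\sqrt\kappa R$, which
follows from (\ref{all}). We find $\kappa\le C\kappa^{3/4}$, so $\kappa$ is
bounded. Otherwise $z'-y\ge(\kappa-1)R$. In both cases (\ref{marked}) gives
$X_u(z)>y+u-C_3R$.
\end{proof}

We now return to random initial data, and first show the effect of an excess
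of A particles.

\begin{lemma}\label{minority}
The probability that some B particle with label in $[0,t^{2/3}]$ is alive at
time $t$ is at most $Ce^{-c\omega}$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$ be a small absolute constant. We may assume that $\omega$ is
large, so that $t^{2/3}\le\Delta t$ and the choice
$\lambda=\epsilon\Delta^2t$ is at least $\log^2t$. By (\ref{hoeff}) and
Lemma~\ref{clocks}, except with probability $Ce^{-c\omega}$, the event $G$
occurs and $|h_0(y)-\Delta y|\le\lambda+\epsilon\Delta|y|$ for all $y$. Then
\begin{equation}
h_0(y)-h_0(z)\ge\tfrac12\Delta(y-z)-4\lambda
\qquad(0\le z\le\Delta t,\ \ y\ge z).
\label{rise}
\end{equation}
Suppose that such a $z$ is a B particle alive at time $t$, and put
$r=\sqrt{\lambda t}$. By Lemma~\ref{paths}(i) and (\ref{rise}), its chain on
$[0,t]$ is a $4\lambda$-path starting in $[z,z+t]$. Thus
$X_t(z)\ge z+t-2\beta r$.

By (\ref{some}), some $4\Lambda\lambda$-path from $\lceil z+r\rceil$ ends to
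the left of $X_t(z)$. Use this path in Lemma~\ref{paths}(iii), comparing $h$
with the constant height function of the empty lattice. Together with
(\ref{rise}), this gives
\[
h_t(X_t(z))-h_0(z)\ge\tfrac12\Delta r-4\lambda-8\Lambda\lambda
=\bigl(\tfrac12\epsilon^{-1/2}-4-8\Lambda\bigr)\lambda.
\]
For small $\epsilon$ the right side is positive, contradicting (\ref{level}).
\end{proof}

From here on $\lambda=\log^2t$. Let $u\in\TT$, $u\ge t^{1/3}$, and let
$I\subset[0,30u^{2/3}]$ be an interval. For $K\ge4(1+\omega)$, the origin is
$(Ku^{1/3},u)$-regular except with probability $4e^{-K^{3/2}}$, by
(\ref{regprob}). If it is regular and $G$ occurs, (\ref{spread}) and
Lemma~\ref{mass} give $S_u(I)\le CKu^{1/3}$. Off $G$ we use $S_u(I)\le|I|$,
since $\PP(G^c)$ is smaller than any power of $t$. Writing
$\|Y\|_k=(\EE|Y|^k)^{1/k}$, we conclude that
\begin{equation}
\|S_u(I)\|_{50}\le C(1+\omega)u^{1/3}.
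\label{moment}
\end{equation}
Take $u=t$ and $I=[0,t^{2/3}]$. Lemma~\ref{minority} and the Cauchy--Schwarz
inequality give $|I|\rho(t)\le C(1+\omega)t^{1/3}e^{-c\omega}$. This proves
the upper bound in (\ref{main-rho}).

\medskip

We can now count the clusters. If $\omega>\log^2t$, the upper bound in
(\ref{main-n}) follows from $n\le\rho$, so assume $\omega\le\log^2t$. Call $z$
a \emph{leader} if it is the rightmost particle of a B cluster at time $t$,
and let $z^+$ be the next living particle, which is an A. The density of
leaders is $n(t)$, and the intervals $(z,z^+)$ are disjoint. Put
\[
m_i=8^{-i}t^{1/3},\qquad s_i=\tfrac12\,64^{-i}t,\qquad
I_i=[0,16^{-i}t^{2/3}].
\]
Let $i_*$ be the largest $i$ with $m_i\ge\lambda$. For $i\le i_*+1$ we have
$s_i\in\TT$ and $s_i\ge t^{1/3}$.

The \emph{class} of a leader $z$ is the largest $i\in\{1,\dots,i_*\}$ such
that at most $m_i$ particles with labels in $(z,z^+)$ are alive at time $s_i$.
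If there is no such $i$, the class is 0. Let $N_i$ be the number of leaders of
class $i$ with labels in $I_i$. Then
\begin{equation}
n(t)=\sum_{i=0}^{i_*}\frac{\EE N_i}{|I_i|}.
\label{classes}
\end{equation}

For a leader of class $i<i_*$, more than $m_{i+1}$ particles in $(z,z^+)$ are
alive at time $s_{i+1}$. All but possibly the last of these intervals lie in
$I_i$, so $N_i\le1+S_{s_{i+1}}(I_i)/m_{i+1}$. For $i=i_*$ we use instead
$N_i\le S_{s_{i+1}}(I_i)$ and $m_{i+1}<\lambda\le Ci^2$. Since
$s_{i+1}^{1/3}\le2^{i+1}m_{i+1}$, in both cases (\ref{moment}) gives
\begin{equation}
\|N_i\|_{50}\le CK_i^3\,2^i,\qquad\text{where }\ K_i=10(1+i+\omega).
\label{count}
\end{equation}
By itself this allows the terms of (\ref{classes}) to grow like $2^{5i}$. The
next estimate more than compensates.

\begin{lemma}\label{rare}
For $0\le i\le i_*$ we have $\PP(N_i>0)\le CK_i^7\,2^{-11i/2}$.
\end{lemma}

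\begin{proof}
We may assume $i\ge2$. Write $b=2^i$, $m=m_i$, $s=s_i$ and $K=K_i$, and note
that $K\le C\log^2t$. For $j=0,\dots,6$ put
\[
u_j=b^{j-6}t,\qquad \ell_j=u_j^{2/3},\qquad r_j=\sqrt{m(u_j-s)},\qquad
y_j=\lceil C_4\sqrt K\,\ell_j\rceil,
\]
where $C_4$ is a large constant. Then $u_0=2s$, $m=u_0^{1/3}/b$,
$I_i=[0,\ell_0]$, $r_0=\ell_0/\sqrt{2b}$, and $2y_{j-1}\le y_j$.

Let $G'$ be the event that $G$ occurs, the origin is
$(Ku_0^{1/3},u_0)$-regular, and each $y_j$ is $(Ku_j^{1/3},u_j)$-regular. By
(\ref{regprob}) and Lemma~\ref{clocks}, it fails with probability at most
$Cb^{-6}$.

We first show that a leader of class $i$ forces seven heights nearly to agree.
Suppose that $G'$ occurs and that $z\in I_i$ is such a leader. Choose
$\xi\in r_0\mathbb Z$ with $\xi\le X_s(z)-s<\xi+r_0$. By (\ref{spread}) and
Lemma~\ref{lag}, $|\xi|\le C\sqrt K\ell_0$, with $C$ independent of $C_4$.
Thus $\xi$ belongs to a fixed set of at most $C\sqrt{Kb}$ values. Put
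\[
x_j=\lfloor\xi+u_j-\beta r_j\rfloor.
\]
Apply Lemma~\ref{front} to $z,z^+$ on $[s,u_j]$. Since $r_0+1\le2r_j$, it
shows that $x_j\le X_{u_j}(z)$, and that at most $\Lambda m$ particles lie in
$(x_j,X_{u_j}(z)]$ at time $u_j$. By (\ref{level}), each $h_{u_j}(x_j)$ is
within $\Lambda m$ of $h_0(z)$.

Let $Z_j$ be the height at site $x_j$ and time $u_j$ when all initial
particles to the right of $y_j$ are deleted. For large $C_4$ we have
$x_j\le y_j+u_j-C_3\sqrt K\ell_j$, so Lemma~\ref{cone} gives
$Z_j=h_{u_j}(x_j)$ on $G'$. Hence all six events
\[
E_j=\{|Z_j-Z_{j-1}|\le2\Lambda m\},\qquad j=1,\dots,6,
\]
occur for one of the possible values of $\xi$.

Now fix one such value, so that the $x_j$ are deterministic. Let
$\mathcal F_j$ be generated by all the clocks and by $\eta_0(x)$, $x\le y_j$.
Then $Z_j$ and $E_j$ are $\mathcal F_j$-measurable, and $G\in\mathcal F_0$.
For $1\le j\le6$ put
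\[
y=y_{j-1},\qquad V=h_0(2y)-h_0(y).
\]
Define $Z'_j$ like $Z_j$, but with the initial particles in $(y,2y]$ deleted
as well. Then $V$ is independent of $\mathcal F_{j-1}$ and $Z'_j$ jointly. The
initial heights that define $Z_j$ and $Z'_j$ differ by exactly $V$ on
$[2y,\infty)$. Moreover,
\[
\frac{(2y+u_j-x_j)^2}{u_j}\le C\left(\frac{K\ell_{j-1}^2}{u_j}+m\right)
\le\frac{CKu_{j-1}^{1/3}}{b}.
\]
Put $J=C'Ku_{j-1}^{1/3}/b$, with $C'$ a large constant, so that
$\lambda\le m\le J\le u_j$. On $G$, (\ref{some}) supplies a $J$-path on
$[0,u_j]$ from $2y$ that ends at a site $\le x_j$. Lemma~\ref{paths}(iii),
used in both directions, gives
\begin{equation}
|Z_j-Z'_j-V|\le2J.
\end{equation}
On $G$, the event $E_j$ therefore requires $|V+Z'_j-Z_{j-1}|\le CJ$.

The variable $V$ is a sum of $y$ independent terms, each of which takes both
values $\pm1$ with probability at least $q_0$. By the standard bound on the
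largest atom of such a sum, it takes any given value with probability at most
$C/\sqrt y\le Cu_{j-1}^{-1/3}$. Consequently
\[
\PP(E_j\mid\mathcal F_{j-1})\le CJu_{j-1}^{-1/3}\le CK/b\qquad\text{on }G.
\]
Successive conditioning gives
$\PP(G\cap E_1\cap\dots\cap E_6)\le(CK/b)^6$. Summing over $\xi$, we obtain
$\PP(N_i>0)\le C\sqrt{Kb}\,(K/b)^6+Cb^{-6}$, which proves the lemma.
\end{proof}

By H\"older's inequality,
\[
\EE N_i\le\|N_i\|_{50}\ \PP(N_i>0)^{48/50}\ \PP(N_i>0)^{1/50}.
\]
Bound the three factors by (\ref{count}), Lemma~\ref{rare} and
Lemma~\ref{minority}, in that order. Since $|I_i|\ge2^{-4i}t^{2/3}$ and
$5-\frac{11}{2}\cdot\frac{48}{50}=-\frac7{25}$, (\ref{classes}) yields
\begin{equation}
n(t)\le Ct^{-2/3}e^{-c\omega}\sum_{i\ge0}(1+i+\omega)^{10}\,2^{-7i/25}
\le Ct^{-2/3}e^{-c\omega/2}.
\end{equation}
This is the upper bound in (\ref{main-n}).

\medskip

It remains to prove the lower bounds. Put $\sigma=\Delta+t^{-1/3}$, so that
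$1\le\sigma^3t\le4(1+\omega)$. A B at 0 and an A at 1 stay in place if the
clocks at $-1,0,1$ are silent. Hence $\rho(t)\ge n(t)\ge q_0^2e^{-3t}$. This
suffices when $t$ is bounded or $\sigma>q_0$, since then $t\le C(1+\omega)$.

Otherwise put $H=4\sigma^2t$ and $\ell=\lceil C_5\sigma t\rceil$. Define a new
law $\PP'$ by changing the mean of $\eta_0(x)$ to $-\sigma$ on $(-\ell,0]$ and
to $\sigma$ on $(0,\ell]$, keeping the vacancy probability fixed. Each
single-site probability changes by at most $\sigma$, so
\[
\EE\bigl[(d\PP'/d\PP)^2\bigr]\le(1+2\sigma^2/q_0)^{2\ell}\le e^{C(1+\omega)}.
\]
Let $E$ be the event that $G$ occurs, the sites $-\ell,0,\ell$ are
$(H,t)$-regular, and $h_0(\pm\ell)\ge(2C_1+1)H$. Under $\PP'$ the heights
$h_0(\pm\ell)$ have mean $\sigma\ell\ge C_5H/4$ and variance at most
$\ell\le(\sigma\ell)^2/C_5$. For large $C_5$, Chebyshev's inequality and
(\ref{regprob}) give $\PP'(E)\ge1/2$. By the Cauchy--Schwarz inequality,
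$\PP(E)\ge ce^{-C\omega}$.

On $E$, the free paths from $-\ell,0,\ell$ end at sites $x_-\le x_0\le x_+$
within $C\sigma t$ of $t$. Lemma~\ref{lag} gives
$h_t(x_\pm)\ge h_t(x_0)+H$. So $(x_-,x_0]$ contains at least $H$ particles of
type B, and $(x_0,x_+]$ contains an A. A fixed interval of length $C\sigma t$
thus contains at least $H$ particles of type B and at least one leader. It
follows that
\[
\rho(t)\ge c\,\sigma e^{-C\omega},\qquad
n(t)\ge c\,(\sigma t)^{-1}e^{-C\omega}.
\]
As $\sigma=(1+\omega^{1/3})t^{-1/3}$, this completes the proof of the theorem.

\medskip

For equal concentrations, then, the length $t^{2/3}$ that enters the estimate
of the density in~\cite{J1} is also the mean cluster length, as predicted
in~\cite{IKR}. The value $7/12$ cannot be the asymptotic exponent. Our
estimates do not say at what time the true exponent becomes visible. We note
that the effective exponent measured in~\cite{IKR} was still increasing, and
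that the algorithm of~\cite{SbA} treats exclusion only approximately after its
cells are merged.

The value $7/12$ was derived in~\cite{J2} by inserting a gap
$l_{AB}\sim t^{3/8}$ between clusters into the relation
$|\dot\rho|\sim1/(\langle L\rangle\,l_{AB}^2)$. With
$\langle L\rangle\sim t^{2/3}$ the same relation suggests
$l_{AB}\sim t^{1/3}$, but it is heuristic and we have not proved this. Nor
have we identified the constants in the theorem, or treated a partial drift,
for which the path constructions above would need to be replaced.

\end{document}
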